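# The Bally–Kohatsu-Higa formula from Itô's formula and one Gaussian identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bally and Kohatsu-Higa represented a Markov semigroup and its density by a weighted Euler scheme on a Poisson time grid, in a forward and a backward form. We give a short proof of both. For diffusions, the backward form follows from Itô's formula. Differentiating one explicit Gaussian then shows that the forward form equals the backward form, so no regularity theorem for the Kolmogorov equation is needed. The abstract semigroup theorem follows from the same two elementary lemmas, without the pointwise majorants of the original.

## 1. Previous proofs and what is new

The main result of Bally and Kohatsu-Higa [BK] is their formula (1.5) and its backward counterpart. The abstract versions are their Theorems 5.5 and 5.7 (forward) and 6.5, 6.8 and 6.9 (backward). The diffusion versions are Theorem 7.1 and Proposition 7.2.

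Later work treats other time grids [AK], other weights [HTT], and stochastic formulations of the method [KY]. Kohatsu-Higa [K] gives a didactic account, in particular for one-dimensional diffusions without drift. Blanchet, Jin and Liu [BJL] randomize the backward series for exact simulation.

The derivations of the forward formula known to me apply Duhamel's formula to the unknown function $P_sf$, and so must deal with its regularity. In [BK] this is Hypothesis 5.1. For diffusions it is a regularity theorem for the Kolmogorov equation, which is not proved there. Frikha, Kohatsu-Higa and Li [FKL], treating stopped one-dimensional diffusions, instead mollify $P_sf$ and pass to the limit.

**The new step** removes this difficulty. Let $F,B$ be the Gaussian kernels frozen at the starting point and at the end point, and let $S,H$ be their error terms. We deduce the forward formula from the backward one through the identity
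$$F-F*H=B-S*B,$$
which involves only explicit functions. The other two technical parts of [BK] also become short.

| Task | In [BK] | Here |
|---|---|---|
| Forward formula for diffusions | Regularity of $P_sf$ | Derivative of one Gaussian |
| Convergence | Iterated kernels, majorants $\gamma,\beta$, Beta integrals | One induction |
| Regularity of the diffusion density | $L^\zeta$ bounds and Gaussian bridge tail estimates | Dominated convergence |

The diffusion proof uses only Itô's formula and integration theory.

Several ingredients are known. Applying Itô's formula to $B$ is the method of Bass and Perkins [BP] and Menozzi [M]. Operator norms for parametrix series appear in [KKS], and the exponential weight in Lemma 3 is Bielecki's classical device. Lemma 4 is the von Neumann–Ulam scheme; compare [W, AK]. The identity above is Green's formula, classically applied to two fundamental solutions [F, Chapter 1] and applied here to their Gaussian approximations. The novelty claimed is the resulting proof, not these tools.

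Section 6 compares the statements with the printed ones, which need some corrections.

## 2. Statements

Fix $T>0$. A kernel on $\mathbb R^d$ is a signed measure $A(x,dy)$, or a function $A(x,y)$ identified with $A(x,y)\,dy$. All families are jointly Borel. Write
$$Af(x)=\int A(x,dy)f(y),\qquad (AA')(x,y)=\int A(x,dz)A'(z,y),$$
$$(A*A')_t=\int_0^tA_sA'_{t-s}\,ds,\qquad \|A\|=\sup_x\int|A|(x,dy),\qquad A^\top(x,y)=A(y,x).$$

We are given "frozen" transition densities $p^z_t(x,y)$ and weights $\theta,\hat\theta$. Put
$$F_t(x,y)=p_t^x(x,y),\qquad S_t(x,y)=\theta_t(x,y)F_t(x,y),$$
$$B_t(x,y)=p_t^y(x,y),\qquad H_t(x,y)=\hat\theta_t(x,y)B_t(x,y).$$
The forward and backward series are
$$p=\sum_{n\ge0}S^{*n}*F,\qquad \hat p=\sum_{n\ge0}B*H^{*n}.$$

A rate-one Poisson process with $N$ points in $[0,T]$ cuts this interval into gaps $\delta_1,\dots,\delta_{N+1}$. Given the gaps, define two Markov chains.

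* **Forward.** $Y_0=x$, and $Y_j$ has conditional density $F_{\delta_j}(Y_{j-1},\cdot)$.
* **Backward.** $Z_0=y$, and $Z_j$ has conditional density $B_{\delta_j}(\cdot,Z_{j-1})/m_{\delta_j}(Z_{j-1})$. Here $m_t(y)=\int B_t(z,y)\,dz$ is assumed positive.

Their weights are
$$\Gamma=\prod_{j=1}^N\theta_{\delta_j}(Y_{j-1},Y_j),\qquad \hat\Gamma=\prod_{j=1}^N m_{\delta_j}(Z_{j-1})\,\hat\theta_{\delta_j}(Z_j,Z_{j-1}).$$
The formulas to be proved are
$$P_Tf(x)=e^T\,\mathbb E[f(Y_{N+1})\Gamma],\qquad p_T(x,y)=e^T\,\mathbb E[F_{\delta_{N+1}}(Y_N,y)\Gamma],\tag{1}$$
$$P_T^*f(y)=e^T\,\mathbb E[f(Z_{N+1})m_{\delta_{N+1}}(Z_N)\hat\Gamma],\qquad \hat p_T(x,y)=e^T\,\mathbb E[B_{\delta_{N+1}}(x,Z_N)\hat\Gamma].\tag{2}$$
Here $P_T^*f$ is the density of the measure $\int f(x)P_T(x,\cdot)\,dx$.

### Diffusions

Let $P_t(x,\cdot)$ be the law at time $t$ of any weak solution of
$$dX=b(X)\,dt+\sigma(X)\,dW,\qquad X_0=x.$$
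Assume that $b$ is bounded and Borel, and that $a=\sigma\sigma^\top$ is $\alpha$-Hölder for some $\alpha\in(0,1]$, with $0<\underline aI\le a\le\bar aI$.

Let $L=\frac12\sum a^{ij}\partial_{ij}+\sum b^i\partial_i$, and let $L^z$ be $L$ with coefficients frozen at $z$. Write $q_A$ for the centred Gaussian density with covariance $A$, and take
$$p_t^z(x,y)=q_{ta(z)}(y-x-tb(z)).$$
Then $m_t=1$, and $Y,Z$ are Euler schemes with drifts $b,-b$. As in [BK], the weights are defined by
$$
\begin{aligned}
H_t(\cdot,y)&=(L-L^y)B_t(\cdot,y)=(L-\partial_t)B_t(\cdot,y),\\
S_t(x,\cdot)&=(L-L^x)^*F_t(x,\cdot)=(L^*-\partial_t)F_t(x,\cdot).
\end{aligned}\tag{3}
$$
The star denotes the formal adjoint. The kernel $S$ is used only in part (b) below.

**Theorem 1.**

(a) The function $\hat p_t(x,\cdot)$ is a density of $P_t(x,\cdot)$. It is jointly continuous in $(t,x,y)$ for $t>0$, and $C^1$ in $x$. Formula (2) holds for all $x,y$ and bounded Borel $f$. Its density formula may be differentiated in $x$ under the expectation.

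(b) If also $a\in C_b^2$ and $b\in C_b^1$, then $p=\hat p$ everywhere, and $p_t$ is $C^1$ in $(x,y)$. Formula (1) holds for all $x,y$ and bounded Borel $f$. Its density formula may be differentiated in $y$ under the expectation.

### Abstract semigroups

Let $P_t$ and $P_t^z$ be contraction semigroups on closed spaces of bounded Borel functions, with sup-norm generators $L$ and $L^z$. Assume that $C_c^\infty\subset\operatorname{Dom}L$ and that $P^z$ has transition probability density $p^z$. Fix $\rho\in[0,1)$. The forward and backward hypotheses are as follows.

**(F)** We have $\|S_t\|\le Ct^{-\rho}$. If $f\in C_c^\infty$ and $u=P_sf$, then for all $x$,
$$u\in\operatorname{Dom}L^x,\qquad P_t^x(L-L^x)u(x)=S_tu(x).$$

**(B)** The operator $P_t$ is given by a kernel with $\|P_t\|\le1$. On an interval slightly longer than $(0,T]$:

1. $B_t(\cdot,y)\in\operatorname{Dom}L\cap\operatorname{Dom}L^y$ and $(L-L^y)B_t(\cdot,y)=H_t(\cdot,y)$.
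2. $\|B_t\|,\|B_t^\top\|\le C$ and $\|H_t\|,\|H_t^\top\|\le Ct^{-\rho}$.
3. For $h\in C_c^\infty$, we have $B_\varepsilon h\to h$, $B^\top_{t+\varepsilon}h\to B_t^\top h$ and $H_{t+\varepsilon}h\to H_th$ pointwise as $\varepsilon\downarrow0$.

**Theorem 2.** Let $f\in C_c^\infty$.

(a) Under (F), $P_tf=p_tf$, and this series converges absolutely and uniformly in $(t,x)$. Formula (1) holds for every $x$, its density part for almost every $y$. In particular, if $P_t(x,\cdot)$ is a probability measure, then $p_t(x,\cdot)$ is its density.

(b) Under (B), $P_t^*f=\hat p_t^\top f$, and $P_t(x,dy)=\hat p_t(x,y)\,dy$ for almost every $x$. The series $\hat p_tf$ and $\hat p_t^\top f$ converge absolutely and uniformly in time and space. Formula (2) holds for every $x$ and almost every $y$. If instead $Z_0$ has a probability density $h$, the last expression in (2) equals $P_Th(x)$ for almost every $x$.

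## 3. Two lemmas

Let $g_t(x,y)=q_{2\bar atI}(y-x)$, so that $g_sg_t=g_{s+t}$.

**Lemma 3.** Let $k\ge0$ be integrable on $(0,T)$. Choose $c\ge0$ with $\int_0^Te^{-cs}k(s)\,ds\le\frac12$.

(i) If $\|K_t\|\le k(t)$ and $\|G_t\|\le M$, then $(|K|^{*n}*|G|)_t$ and $(|G|*|K|^{*n})_t$ have norm at most $Me^{ct}2^{-n}$. Consequently, if $\sup_t\|U_t\|<\infty$, then
$$U=G+K*U\ \Longrightarrow\ U=\sum_nK^{*n}*G,$$
$$U=G+U*K\ \Longrightarrow\ U=\sum_nG*K^{*n}.$$

(ii) If $|K_t|\le k(t)g_t$ and $|G_t|\le Mg_t$, then both convolutions are pointwise at most $Me^{ct}2^{-n}g_t$.

*Proof.* Such a $c$ exists by dominated convergence. All the bounds follow by induction from
$$\int_0^tk(s)e^{c(t-s)}\,ds\le\tfrac12e^{ct}.$$
Iterating either equation $n$ times leaves the remainder $K^{*n}*U$ or $U*K^{*n}$. It tends to zero by the same bound. ∎

The same proof allows $G_t,U_t$ to be bounded functions when they stand to the right of $K$, and finite measures when they stand to the left.

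**Lemma 4.** For Borel $v_t(z)$,
$$e^T\,\mathbb E[v_{\delta_{N+1}}(Y_N)\Gamma]=\sum_n(S^{*n}*v)_T(x),$$
$$e^T\,\mathbb E[v_{\delta_{N+1}}(Z_N)\hat\Gamma]=\sum_n((H^\top)^{*n}*v)_T(y).$$
Each identity holds, with an integrable random variable, whenever its right side is finite with all factors replaced by their absolute values.

*Proof.* On $\{N=n\}$ the first $n$ gaps have density
$$e^{-s_1}\cdots e^{-s_n}\,e^{-(T-s_1-\dots-s_n)}=e^{-T}$$
on $\{s_i>0,\ \sum s_i<T\}$. At each step, the transition density times the weight is $S$ for the forward chain and $H^\top$ for the backward chain. So $\{N=n\}$ contributes exactly the $n$th term. Apply Tonelli's theorem to the absolute values, then Fubini's theorem. ∎

Take $v_t=F_tf$, $F_t(\cdot,y)$, $B_t^\top f$ and $B_t(x,\cdot)$ in turn. In the first and third cases, first integrate out the last step of the chain. Subject to absolute convergence, the four right sides in (1) and (2) are then
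$$p_Tf(x),\qquad p_T(x,y),\qquad \hat p_T^\top f(y),\qquad \hat p_T(x,y).$$
Lemma 3 will give the convergence. It remains to identify $P$ with the series.

## 4. Proof of Theorem 1

### Step 1. Gaussian bounds

With $\xi=(y-x)/\sqrt t$,
$$p_t^z(x,y)=t^{-d/2}q_{a(z)}(\xi-\sqrt t\,b(z)).$$
The shift is bounded, and derivatives of a Gaussian are polynomials times that Gaussian. Hence, for $0\le r\le1$ and $j\le2$, uniformly in $z$ and $t\le T$,
$$|y-x|^r\,|\nabla^jp_t^z(x,y)|\le Ct^{(r-j)/2}g_t(x,y).$$
In (3), each second derivative of a Gaussian carries a factor $a^{ij}(x)-a^{ij}(y)$. All other terms have bounded coefficients and at most one derivative of the Gaussian. Thus
$$F_t,\,B_t\le Cg_t,\qquad |H_t|\le Ct^{\alpha/2-1}g_t,\qquad |S_t|,\,|\nabla_xB_t|,\,|\nabla_yF_t|\le Ct^{-1/2}g_t.\tag{4}$$
By Lemma 3(ii), the $n$th terms of $p$ and $\hat p$ are at most $C2^{-n}g_t$, even with absolute values inside the integrals.

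### Step 2. The backward formula

Fix $x,y$ and $0<r<t$. The function $(s,z)\mapsto B_{t-s}(z,y)$ is smooth with bounded derivatives for $s\le r$. Itô's formula and (3) give
$$(P_rB_{t-r})(x,y)=B_t(x,y)+\int_0^r(P_sH_{t-s})(x,y)\,ds.\tag{5}$$

Let $h$ be bounded and continuous. Substituting $y=z+\sqrt\varepsilon\,\xi$ gives
$$B_\varepsilon h(z)=\int q_{a(y)}(\xi-\sqrt\varepsilon\,b(y))\,h(y)\,d\xi.$$
By dominated convergence this tends boundedly to $h(z_0)$ as $(\varepsilon,z)\to(0,z_0)$. Since $X$ has continuous paths, $\mathbb E[B_{t-r}h(X_r)]\to\mathbb E[h(X_t)]$ as $r\uparrow t$.

Integrate (5) against $h(y)\,dy$ and let $r\uparrow t$, using (4). The measures $\mu_t=P_t(x,\cdot)$ satisfy
$$\mu=B(x,\cdot)+\mu*H.$$
Lemma 3(i) gives $\mu_t=\hat p_t(x,y)\,dy$, and Lemma 4 gives (2).

### Step 3. The forward formula

Assume the hypotheses of (b). Fix $t,x,y$, and for $0<s<t$ consider the convolution of two Gaussians
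$$\Psi(s)=\int F_s(x,z)B_{t-s}(z,y)\,dz=q_{sa(x)+(t-s)a(y)}\big(y-x-sb(x)-(t-s)b(y)\big).$$
The explicit form shows that $\Psi(0+)=B_t(x,y)$ and $\Psi(t-)=F_t(x,y)$.

By (3), with $L$ and $L^*$ acting in $z$,
$$\partial_sF_s=L^*F_s-S_s,\qquad \partial_sB_{t-s}=-LB_{t-s}+H_{t-s}.$$
Differentiate under the integral. The terms containing $L^*$ and $L$ cancel by integration by parts, so
$$\Psi'(s)=(F_sH_{t-s}-S_sB_{t-s})(x,y).$$
Both terms are integrable in $s$ by (4). Integrating over $(0,t)$ yields
$$F-F*H=B-S*B.\tag{6}$$

Convolve (6) with $S^{*j}$ on the left and $H^{*n}$ on the right, and sum over $j,n\ge0$. Two applications of Lemma 3(ii) bound all terms by $C2^{-j-n}g_t$. The left side telescopes in $n$ to $p$, and the right side telescopes in $j$ to $\hat p$. Hence $p=\hat p$ everywhere. Step 2 and Lemma 4 now give (1).

Both representations are proved. The remaining two steps concern only regularity.

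### Step 4. Continuity and gradients

Consider the three series
$$\sum_nB*H^{*n},\qquad \sum_n(\nabla_xB)*H^{*n},\qquad \sum_nS^{*n}*\nabla_yF,\tag{7}$$
the third only in case (b). By (4), each term has the form $A^0*\dots*A^n$ with $|A^i_t|\le Ct^{\kappa_i-1}g_t$ and $\kappa_i>0$. After rescaling time, it equals
$$t^n\int_{r_i>0,\ r_0+\dots+r_n=1}\int\prod_{i=0}^nA^i_{tr_i}(z_i,z_{i+1})\,dz_1\cdots dz_n\,dr_1\cdots dr_n,$$
where $z_0=x$ and $z_{n+1}=y$.

Replace each factor by its bound. The resulting majorant is continuous in $(t,x,y)$. So is its integral, which is a finite constant times
$$t^{\kappa_0+\dots+\kappa_n-1}g_t(x,y).\tag{8}$$
Dominated convergence with varying majorants (Fatou's lemma applied to majorant $\pm$ integrand) shows that the term is continuous in any set of variables in which its integrand is. The integrand is always continuous in $(t,x)$, and it is continuous in $(t,x,y)$ if $b$ is continuous.

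At a fixed index $n\ge1/\alpha$, the exponent in (8) is nonnegative. From that index on, Lemma 3(ii) bounds the terms by $C2^{-n}g_t$. So the series (7) converge locally uniformly and inherit this continuity.

Integrating the last two series along segments and using Fubini's theorem identifies them as $\nabla_x\hat p$ and $\nabla_yp$. Lemma 4 with $v_t=\nabla_xB_t(x,\cdot)$ and $v_t=\nabla_yF_t(\cdot,y)$ gives the two gradient formulas.

### Step 5. Joint continuity when $b$ is discontinuous

Apply Steps 1, 2 and 4 to the driftless kernel
$$B^0_t(x,y)=q_{ta(y)}(y-x),\qquad H^0=(L-\partial_t)B^0.$$
Now $H_t^0(z,y)$ is continuous in $(t,y)$ for each $z$. We therefore obtain a jointly continuous density $p^0_t\le Cg_t$ of $P_t$.

In the original identity (5), use the density $p^0$ on the left and $\hat p$ on the right, and let $r\uparrow t$. The probability density $B_{t-r}(\cdot,y)$ concentrates at $y$, so the left side tends to $p_t^0(x,y)$. The right side tends to $(B+\hat p*H)_t(x,y)=\hat p_t(x,y)$. Thus $\hat p=p^0$ everywhere. ∎

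## 5. Proof of Theorem 2

We use two calculus facts.

* If $U$ is a contraction semigroup with generator $A$, and $v(s)\in\operatorname{Dom}A$ is norm differentiable, then $(U_{r(s)}v(s))'=U_r(r'Av+v')$ for smooth $r>0$. To see this, split the increment as $U_{\tilde r}(\tilde v-v)+(U_{\tilde r}-U_r)v$. The vector $v'$ lies in the closure of $\operatorname{Dom}A$, where $U$ is strongly continuous. The same splitting gives continuity where $r=0$.
* An everywhere differentiable function with integrable derivative satisfies the fundamental theorem of calculus [R, Theorem 7.21].

**(a)** Put $u_s=P_sf$. By (F), the function $s\mapsto P^x_{t-s}u_s(x)$ has derivative $S_{t-s}u_s(x)$, which is integrable. Hence
$$u=Ff+S*u.$$
Lemma 3(i) gives $u_t=p_tf$, with absolute and uniform convergence. It also gives $\sum_n\|(|S|^{*n}*F)_T\|<\infty$. So for each $x$ the density series converges absolutely at almost every $y$. Lemma 4 gives (1).

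**(b)** By the Chapman–Kolmogorov equation for $p^y$, we have $\partial_tB_t(\cdot,y)=L^yB_t(\cdot,y)$ in norm. Thus $s\mapsto(P_sB_{t-s})(x,y)$ has derivative $(P_sH_{t-s})(x,y)$. By (B2) this is integrable in $(s,y)$, so (5) holds for almost every $y$.

Replace $(r,t)$ in (5) by $(t,t+\varepsilon)$ and integrate against $h\in C_c^\infty$:
$$P_tB_\varepsilon h=B_{t+\varepsilon}h+\int_0^tP_sH_{t+\varepsilon-s}h\,ds.$$
Integrate against $\nu(dx)=f(x)\,dx$ and let $\varepsilon\downarrow0$. Conditions (B2) and (B3) allow dominated convergence, and give
$$\nu P=\nu B+(\nu P)*H.$$
By Lemma 3(i), $\nu P_t=\nu\hat p_t$, that is, $P_t^*f=\hat p_t^\top f$. Since $f$ is arbitrary, $P_th=\hat p_th$ almost everywhere. A countable dense set of functions $h$ gives $P_t(x,dy)=\hat p_t(x,y)\,dy$ for almost every $x$.

Lemma 3(i), applied to $B,H$ and to their transposes, gives the convergence claims. Lemma 4 then gives (2). Finally, for a probability density $h$, the transposed bound gives
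$$\iint\sum_n(B*|H|^{*n})_T(x,y)\,h(y)\,dy\,dx<\infty.$$
So for almost every $x$ we may integrate the density formula in (2) against $h(y)\,dy$. This is the last claim. ∎

## 6. Comparison with the printed statements

Theorem 1 contains Theorem 7.1 and Proposition 7.2 of [BK] in full. Theorem 2 gives their Theorems 5.5, 5.7, 6.5, 6.8 and 6.9, with the readings and corrections below. Their abstract regularity criteria and their Lévy example are separate results and are not reproved here.

**Hypotheses.** I have stated the hypotheses in the form in which [BK] uses them.

* [BK] does not specify a topology for the generators. Section 5 uses the topology only for the product rule, at the same two places as [BK].
* Condition (F) comes from Hypotheses 4.3, 5.1 and 5.2. Their identities are printed for test functions, but the proof of Theorem 5.5 applies them to $P_sf$.
* Condition (B) comes from Hypotheses 4.3 and 6.1–6.3. The integrals in 6.1(i) are used there as uniformly bounded. The last limit in (B3) follows by Vitali's theorem from their continuity assumption and local $L^\zeta$ bound. Theorems 6.8 and 6.9 use Hypothesis 6.3 through Theorem 6.5.

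**A normalizing factor.** The density formula of Theorem 6.9 is printed with an extra factor $m_{\delta_{N+1}}(Z_N)$. Integrating out the last step absorbs this factor, as in (2). It equals one in the examples of [BK].

**Pointwise convergence of the abstract density series.** Let $(K,G)$ be $(S,F)$ or $(H^\top,B^\top)$. [BK] also assumes
$$|K_t|\le Ct^{-\rho}\gamma_t,\qquad \gamma_{s_1}\cdots\gamma_{s_n}\le C^n\beta_{s_1+\dots+s_n},\qquad \beta*G<\infty.$$
Theorem 2 does not need these majorants. When they exist, $|K|^{*n}_t\le k^{*n}(t)\beta_t$ with $k(t)=C^2t^{-\rho}$. By scaling, $k^{*n_0}$ is bounded for a fixed $n_0>1/(1-\rho)$. The scalar case of Lemma 3 then gives
$$|K|^{*n}*G\le C'2^{-n}\,\beta*G\qquad(n\ge n_0).$$
So the tail of the density series converges absolutely at every point, and uniformly on every set where $\beta*G$ is bounded.

[BK] asserts uniformity on all of $\mathbb R^d\times\mathbb R^d$ without this proviso, although its estimate contains the same factor $\beta*G$. I claim the abstract uniformity only with the proviso. The following example shows that the unqualified assertion in Theorem 5.5 is false.

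Take $d=1$, $L=\frac12\partial^2$ and $L^z=\frac12\partial^2-(\cdot-z)\partial$. With $v=(1-e^{-2t})/2$,
$$F_t(x,y)=q_v(y-x),\qquad S_t(x,y)=v\,q_v''(y-x).$$
The hypotheses of Theorem 5.5 hold with $\gamma_t=\beta_t=q_{2t}(y-x)$. Away from the origin, the Fourier transform of $S_t$ is negative and that of $F_t$ is positive. Hence every term $(S^{*n}*F)_t$ is a nonzero function of $y-x$.

Now change coordinates by $x=\sinh x'$. This preserves the hypotheses and multiplies every kernel by $\cosh y'$. Every term becomes unbounded, so the series cannot converge uniformly. For the diffusions of Theorem 1, Step 1 does give uniform convergence in $(x,y)$ at each $t>0$.
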